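# Two temperatures of a many-body dynamically localized Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodically kicked Tonks gas stops absorbing energy. Its steady state has been described by a Gibbs state whose temperature $T_{\rm eff}$ is fixed by that energy. We determine in what sense this state is thermal. For a degenerate gas in the localized phase, at any kick strength, we prove that the entropy is at most $1/\sqrt2$ of the thermal value, up to an explicit term that averages out over particle number. We then solve a random band model of the chaotic regime, and find that the Lagrange multipliers of the generalized Gibbs ensemble have exactly constant density. The steady state thus has the spectrum of a Gibbs state, but at a lower temperature, which for wide bands is $T_*=\pi T_{\rm eff}/\sqrt{24\zeta(3)}\simeq0.585\,T_{\rm eff}$. The two temperatures can be separated by measuring atom-number fluctuations.

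## I. Introduction

Interference confines the quantum kicked rotor (QKR) in momentum space, as disorder confines a particle in real space [1]. This effect can survive interactions in a one-dimensional Bose gas. The resulting many-body dynamical localization (MBDL) was predicted by Rylands et al. [2] and has been observed with cold atoms [3].

Vuatelet and Rançon studied the MBDL steady state in the Tonks regime [4]. They found numerically that it is well described by a Gibbs state, and obtained $T_{\rm eff}$ by matching the energy. Yang, Chen and Ying extended this description to warm initial states [5]. Since the system is integrable, its steady state should be a generalized Gibbs ensemble (GGE) [6], and in undriven models such ensembles are in general athermal [7]. Ref. [4] reconciles the two pictures by arguing that the GGE is nearly diagonal in momentum. It notes that off-diagonal elements remain, but does not quantify their effect on the thermodynamics.

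In this article we show that this effect is of leading order, and we compute it. Theorem 1 holds for the QKR itself and implies that at most half of the absorbed energy is heat. Theorem 2 gives the complete spectrum of the GGE in a random band model. That spectrum is exactly thermal, at a temperature below $T_{\rm eff}$. Applying Theorem 2 to the cosine kick relies on the usual universality of quasi-one-dimensional localization [8,9], which we do not prove.

Several of our tools are classical: a quantile inequality from order statistics [10], spectral averaging [11], and identities for sums of random products [12]. The Brownian envelope of localized states [8,13] and Gogolin's profile [14] are also known. A beta-prime random walk similar to ours appears in recent work on Krylov chains [15].

Sections II and III define the model and the thermal reference. Section IV states the results for fermions and bosons, Sec. V proves the two theorems, and Sec. VI concludes. Technical steps are in the appendices.

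## II. Model

We use the units of Ref. [4] and write $\hbar$ for the effective Planck constant. The Bose-Fermi mapping [16] turns the Tonks gas on a ring of length $2\pi$ into free fermions with Floquet operator

$$
\hat U=e^{-iK\cos\hat x/\hbar}\,e^{-i\hbar\hat k^2/2},\qquad k\in q+\mathbb Z. \tag{1}
$$

Initially all states with $|k|<k_F=N/2$ are filled, and $p_F=\hbar k_F$. As in the fermionic analysis of Ref. [4], we average over the quasi-momentum $q\in[0,1)$. This is equivalent to studying an infinite gas with $N$ atoms per wavelength of the kick, so $N$ need not be an integer.

A boost by $b=2\pi/\hbar$ changes $\hat U$ only by a phase in each sector $q$, because $e^{-i\hbar bk}=e^{-2\pi iq}$. The boost of a Floquet state is therefore again a Floquet state.

Let $w_\alpha(k)=|\langle k|\phi_\alpha\rangle|^2$ be the momentum distribution of the Floquet state $\phi_\alpha$. The long-time profile of a plane wave, averaged over its initial momentum, is

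$$
\Pi(m)=\frac1b\int_0^b dk\sum_\alpha w_\alpha(k)\,w_\alpha(k+m),\qquad m\in\mathbb Z, \tag{2}
$$

where $\alpha$ runs over the sector containing $k$. We set $\Delta^2=\sum_m m^2\Pi(m)$ and $p_{\rm loc}=\hbar\Delta$.

By the localized phase we mean that $\hat U$ has nondegenerate point spectrum for almost every $q$, and that $\Delta<\infty$. Appendix B shows that Theorem 1 needs no spectral assumption.

## III. MBDL occupations and the thermal reference

The GGE is the Gaussian fermionic state with one-body matrix $C=\sum_\alpha n_\alpha|\phi_\alpha\rangle\langle\phi_\alpha|$. Its occupations and Lagrange multipliers are

$$
n_\alpha=\sum_{|k|<k_F}w_\alpha(k),\qquad \lambda_\alpha=\ln\frac{1-n_\alpha}{n_\alpha}. \tag{3}
$$

Its spectrum is encoded in the sums

$$
\mathcal N[f]=\int_0^1dq\sum_\alpha f(n_\alpha). \tag{4}
$$

In particular the entropy per wavelength is $S=\mathcal N[h]$, with $h(n)=-n\ln n-(1-n)\ln(1-n)$.

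The time-averaged many-body state has the same matrix $C$, and Gaussian states maximize the entropy at fixed $C$. Upper bounds on $S$ therefore apply to that state as well.

For comparison, take a Gibbs state with $T\ll p_F^2$. Near a Fermi point its multipliers are $\lambda=(|k|-k_F)/\ell$, with $\ell=T/(\hbar p_F)$. They have constant density $\ell$, so for $f$ vanishing at $0$ and $1$,

$$
\mathcal N_T[f]=2\ell\int_{-\infty}^{\infty}f\!\left(\frac1{1+e^\lambda}\right)d\lambda. \tag{5}
$$

The entropy of this state is $2\pi^2\ell/3$ and its excitation energy is $\pi^2\hbar p_F\ell^2/3$. Equating the latter to the absorbed energy $Np_{\rm loc}^2/2$ (Appendix A) gives the temperature of Ref. [4] and the corresponding entropy:

$$
T_{\rm eff}=\frac{\sqrt3}{\pi}\,p_F\,p_{\rm loc},\qquad S_{\rm th}=\frac{2\pi}{\sqrt3}\,\Delta. \tag{6}
$$

## IV. Effective thermalization of MBDL

### A. Fermions

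**Theorem 1.** *Let $f$ be continuous and concave on $[0,1]$, with $f(0)=f(1)=0$ and $\|f'\|^2=\int_0^1f'^2<\infty$. In the localized phase, for all $K$, $\hbar$ and $k_F$,*

$$
\mathcal N[f]\le\sqrt2\,\|f'\|\,\Delta+2b\max f. \tag{7}
$$

*The last term can be dropped if $k_F$ is averaged over an interval of length $b$. If the initial occupation is ${\rm Prob}(|k|<\kappa)$ for a random variable $\kappa\ge0$, then Eq. (7) holds with $\Delta^2$ replaced by $\Delta^2+2\,{\rm Var}\,\kappa$.*

Since $\|h'\|^2=\pi^2/3$, we obtain

$$
\frac{S}{S_{\rm th}}\le\frac1{\sqrt2}+\frac{2\sqrt3\,\ln2}{p_{\rm loc}}, \tag{8}
$$

and the second term disappears on averaging over the particle number. This has three consequences in the regime $2\pi\ll p_{\rm loc}\ll p_F$.

First, the GGE is far from every Gibbs state of the undriven gas. The closest one in relative entropy has the same energy and particle number, and that relative entropy is

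$$
S_{\rm th}-S\ \ge\ \left(1-2^{-1/2}\right)S_{\rm th}\simeq1.06\,p_{\rm loc}/\hbar \tag{9}
$$

per wavelength, to leading order. It does not decrease with $N$, and it grows with the localization length.

Second, the Gibbs state with the same entropy has temperature $T_S\le T_{\rm eff}/\sqrt2$. Excitation energy scales as $T^2$, so at most half of the absorbed energy is heat.

Third, a Fermi-Dirac initial state at low temperature $T_0$ has ${\rm Var}\,\kappa=\pi^2T_0^2/(3\hbar^2p_F^2)$. Energy matching gives $T_{\rm eff}^2=T_0^2+3p_F^2p_{\rm loc}^2/\pi^2$ [5], while Theorem 1 gives

$$
T_S^2\le\tfrac12\left(T_0^2+T_{\rm eff}^2\right). \tag{10}
$$

These statements are compatible with the good fits of Ref. [4]. The momentum distribution probes only the diagonal of $C$. Moreover, the fit error is normalized there by the whole Fermi sea, so it vanishes with $p_{\rm loc}/p_F$ whatever the shape of the Fermi edge.

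To find the spectrum of the GGE, we turn to a solvable model. For $p_F\gg p_{\rm loc}$ the two Fermi points decouple (Appendix A), and we keep one of them. In the chaotic regime a kick scrambles momenta over a range of order $K/\hbar$, and we model $\hat U$ by a random unitary band matrix of scattering-zipper form [17].

Group the momenta into blocks $j=-J,\dots,J$ of $M$ states each. Attach to each link $(j,j+1)$ an independent Haar matrix $G_j\in U(2M)$. Set $\hat U=\hat U_2\hat U_1$, where $\hat U_1$ contains the even links and $\hat U_2$ the odd ones. An end block left out of a layer receives a Haar $U(M)$ matrix. The Fermi sea fills the blocks $j\le0$. The disorder average $\mathbb E$ replaces the average over $q$, and $\Delta$ is the long-time root-mean-square displacement from block $0$, taken as $J\to\infty$.

**Theorem 2.** *For every $M\ge1$, and every continuous $f$ with $|f(n)|\le{\rm const}\sqrt{n(1-n)}$,*

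$$
\lim_{J\to\infty}\mathbb E\sum_\alpha f(n_\alpha)=M^2\int_{-\infty}^{\infty}f\!\left(\frac1{1+e^\lambda}\right)d\lambda. \tag{11}
$$

*Furthermore, $\Delta^2/M^4\to8\zeta(3)$ as $M\to\infty$.*

Equation (11) is precisely the thermal law (5) for one Fermi point, with $\ell$ equal to $\ell_*=M^2$. It holds for all $\lambda$, at any bandwidth. Setting $T_*=\hbar p_F\ell_*$ and comparing with Eq. (6), we find for wide bands

$$
\boxed{\ \frac{T_*}{T_{\rm eff}}=\frac{\pi}{\sqrt{24\,\zeta(3)}}\simeq0.585\ } \tag{12}
$$

The entropy is then $0.585\,S_{\rm th}$, consistent with Eq. (8). Heat makes up a fraction $\pi^2/[24\zeta(3)]\simeq0.34$ of the absorbed energy.

For large $M$, these results depend only on the envelope of the Floquet states. Seen from a point chosen with probability $w_\alpha$, the envelope is proportional to $e^{Y(k/\ell_*)}$, where

$$
Y(x)=\sqrt2\,\mathcal B(x)-|x| \tag{13}
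$$

and $\mathcal B$ is a two-sided Brownian motion. This is also the envelope law of the quasi-one-dimensional sigma model [8], which is the accepted description of the chaotic QKR at $K/\hbar\gg1$ [9]. The associated Gogolin profile has been measured in the atomic QKR [18]. Within that description, the thermal spectrum and Eq. (12) hold for the kicked Tonks gas. We call this the universal regime.

### B. Implications for the bosons

We now consider the infinite gas, and identify its steady state with the GGE as in Ref. [4]. The number $N_r$ of bosons in an interval of length $r$ satisfies (Appendix E)

$$
\lim_{r\to\infty}\frac{2\pi}r{\rm Var}\,N_r=\mathcal N[n(1-n)],\qquad
\lim_{r\to\infty}\frac{2\pi}r\ln\langle e^{sN_r}\rangle=\mathcal N[\ln(1-n+ne^s)]. \tag{14}
$$

Number fluctuations are a standard thermometer for one-dimensional gases [19]. By Eq. (5), they read $T_{\rm fl}=\tfrac12\hbar p_F\,\mathcal N[n(1-n)]$. For large $k_F$, averaged over a period $b$, Appendix A and Theorem 1 with $\|f'\|^2=1/3$ give

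$$
T_{\rm fl}=\frac{\hbar p_F}2\sum_m|m|\,\Pi(m)\ \le\ \frac{\pi}{\sqrt{18}}\,T_{\rm eff}\simeq0.74\,T_{\rm eff}. \tag{15}
$$

This holds for the QKR at any kick strength. Even a perfect Fermi-Dirac momentum distribution, which corresponds to a logistic $\Pi$, would give $T_{\rm fl}=T_{\rm eff}\ln2$.

In the universal regime $T_{\rm fl}=T_*$. The second limit in Eq. (14) then equals $Ns+\ell_*s^2$, so the entire counting statistics is that of a Gibbs state at $T_*$.

For the bosonic coherence function, Appendix E proves

$$
\limsup_{r\to\infty}\frac{2\pi}r\ln|g_1(r)|\le\mathcal N[\ln|1-2n|]\le-2\,\mathcal N[n(1-n)]. \tag{16}
$$

This establishes the exponential loss of coherence in the GGE. In the universal regime $\mathcal N[\ln|1-2n|]=-\pi^2\ell_*$, so the decay rate is at least $\pi T_*/(2\hbar p_F)$. That is the rate of a thermal Tonks gas at $T_*$ [20]. We have not shown that the bound is attained. It concerns distances much longer than a wavelength, and so a different range from the fits of Ref. [4].

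## V. Explanation of the two temperatures

### A. Proof of Theorem 1

A particle is first distributed over Floquet states, and each Floquet state is then spread over momenta. The two steps add the same variance, but only the first creates entropy. The proof makes this precise.

*Step 1: one distribution.* Let $F$ be a cumulative distribution function with mean $\bar s$, variance $\sigma^2$ and quantile function $Q$. Let $\theta$ be the step function. Since $\int_0^1f'=0$,

$$
f(F(s))=\int_0^1f'(u)\,\big[\theta(s-Q(u))-\theta(s-\bar s)\big]\,du .
$$

Integrating over $s$ and applying the Cauchy-Schwarz inequality, as in Ref. [10], gives

$$
\int f(F(s))\,ds=\int_0^1f'(u)\,[\bar s-Q(u)]\,du\le\|f'\|\,\sigma. \tag{17}
$$

Because $f$ is concave and $F$ is monotone, each set $\{s:f(F(s))>y\}$ is an interval. An interval of length $l$ contains at most $l/b+1$ points of $b\mathbb Z$. Integrating over $y$,

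$$
b\sum_{j\in\mathbb Z}f(F(jb))\le\|f'\|\,\sigma+b\max f. \tag{18}
$$

*Step 2: counting Floquet states.* Let $\bar k_\alpha$ and $\sigma_\alpha^2$ be the mean and variance of $w_\alpha$. For a functional $\Phi$ of the distribution, define

$$
\langle\Phi\rangle_F=\frac1b\int_0^1dq\sum_{\alpha:\ 0\le\bar k_\alpha<b}\Phi(w_\alpha).
$$

Every Floquet state is a boost of exactly one state in this sum. Hence, for $\Phi\ge0$,

$$
\int_0^1dq\sum_\alpha\Phi(w_\alpha)=b\,\Big\langle\sum_{j\in\mathbb Z}\Phi\big(w(\cdot-jb)\big)\Big\rangle_F. \tag{19}
$$

Taking $\Phi(w)=\sum_{0\le k<b}w(k)$ and using $\sum_\alpha w_\alpha(k)=1$ shows that $\langle1\rangle_F=1$. Taking $\Phi(w)=\sum_{0\le k<b}w(k)w(k+m)$ shows that $\Pi(m)=\langle\sum_kw(k)w(k+m)\rangle_F$. Thus $\Pi$ is the law of the difference of two independent samples from $w$, and

$$
\langle\sigma^2\rangle_F=\Delta^2/2. \tag{20}
$$

*Step 3: the two Fermi points.* Draw $k$ from $w$, independently of $\kappa$, with $\kappa=k_F$ for the ground state. The state boosted by $jb$ has occupation $1-x_j-y_j$, where

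$$
x_j={\rm Prob}(\kappa-k\le jb),\qquad y_j={\rm Prob}(\kappa+k\le-jb).
$$

The function $\tilde f(u)=f(1-u)$ is concave and vanishes at $0$, so it is subadditive. Therefore $f(1-x_j-y_j)\le\tilde f(x_j)+\tilde f(y_j)$.

Both $x_j$ and $y_j$ sample cumulative distribution functions of variance $\sigma^2+{\rm Var}\,\kappa$. Equations (18) and (19) give

$$
\mathcal N[f]\le2\|f'\|\,\big\langle\sqrt{\sigma^2+{\rm Var}\,\kappa}\,\big\rangle_F+2b\max f.
$$

Jensen's inequality and Eq. (20) yield the stated bound. Averaging $k_F$ over a period turns the sums over $j$ into integrals, so that Eq. (17) replaces Eq. (18). ∎

### B. Proof of Theorem 2

Let $a_j^\alpha$ be the weight of $\phi_\alpha$ in block $j$, and let $\Gamma_p$ denote a gamma variable of shape $p$. Let $Y_j$ be a two-sided random walk with $Y_0=0$. Its steps away from the origin are independent copies of $\ln B$, where $B=\Gamma_M/\Gamma_{M+1}$ is a ratio of independent gamma variables. Appendix C proves that, for every $J$,

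$$
\mathbb E\sum_\alpha a_0^\alpha\,\Phi(a^\alpha)=M\,\mathbb E\,\Phi\!\left(\frac{e^{Y}}{\sum_{|j|\le J}e^{Y_j}}\right). \tag{21}
$$

Put $\tau_-=\sum_{j\le0}e^{Y_j}$ and $\tau_+=\sum_{j\ge1}e^{Y_j}$, which are independent. Choosing $\Phi=f(n)/a_0$ gives

$$
\mathbb E\sum_\alpha f(n_\alpha)=M\,\mathbb E\left[(\tau_-+\tau_+)\,f\!\left(\frac{\tau_-}{\tau_-+\tau_+}\right)\right]. \tag{22}
$$

For $J=\infty$, the sum $\tau_+$ has the same law as $B(1+\tau_+)$. This equation has a unique solution in law, because $\mathbb E\ln B=-1/M<0$.

The solution is $\Gamma_M/\Gamma_1$ [12]. Indeed, $1+\Gamma_M/\Gamma_1$ is the inverse of a ${\rm Beta}(1,M)$ variable, and the product of such a variable with an independent $\Gamma_{M+1}$ is a $\Gamma_1$ variable. Consequently:

- $\tau_+$ has density $Mx^{M-1}(1+x)^{-M-1}$ on $x>0$;
- $u=1/\tau_-$ has density $M(1-u)^{M-1}$ on $0<u<1$.

The integrand in Eq. (22) is bounded by a constant times $\sqrt{\tau_-\tau_+}$. This bound increases with $J$ and is integrable at $J=\infty$, so we may pass to the limit.

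The multiplier is $\lambda=\ln(\tau_+/\tau_-)$. Writing $c=e^\lambda$ and $\tau_+=c/u$, its density is

$$
\nu(\lambda)=M^3(1+c)\,c^M\int_0^1\frac{(1-u)^{M-1}}{(u+c)^{M+1}}\,du
=M^2c^M\left[-\left(\frac{1-u}{u+c}\right)^{M}\right]_{u=0}^{u=1}=M^2. \tag{23}
$$

All dependence on $\lambda$ cancels, which proves Eq. (11). The limit of $\Delta$ is computed in Appendix D. ∎

The same cancellation follows directly from the envelope (13). The integrals of $e^Y$ over the two half-lines are $1/u$ and $1/v$, with $u$ and $v$ independent unit exponential variables [12]. The measure corresponding to Eq. (22) is $\ell_*(u^{-1}+v^{-1})e^{-u-v}\,du\,dv$. Its image under $n=v/(u+v)$ is $\ell_*\,dn/[n(1-n)]=\ell_*|d\lambda|$.

## VI. Conclusion

The degenerate MBDL steady state of the Tonks gas is not the Gibbs state at $T_{\rm eff}$. At any kick strength in the localized phase, it lacks a finite fraction of the thermal entropy and of the thermal number fluctuations. In the random band model the spectrum of the GGE is nevertheless exactly thermal, at a second temperature $T_*$.

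For a large Fermi sea, averaged over particle number, the thermometers read as follows in units of $T_{\rm eff}$.

| Thermometer | QKR, any kick strength (proved) | Universal regime |
|---|---|---|
| Energy | $1$ | $1$ |
| Entropy | $\le1/\sqrt2$ | $0.585$ |
| Number fluctuations | $\le\pi/\sqrt{18}$ | $0.585$ |

The last column is proved for the wide-band model, and applies to the cosine kick through the sigma-model description. Comparing the absorbed energy with large-scale number fluctuations would test both columns. A matching lower bound in Eq. (16), and the fate of $T_*$ at finite interaction, are not addressed here.

## Appendix A: Energy and decoupling of the Fermi points

Let $d_1(k)$ and $d_2(k)$ be the first two moments in $m$ of $\sum_\alpha w_\alpha(k)w_\alpha(k+m)$. Both have period $b$. Their means are $0$ and $\Delta^2$, because $\Pi$ is even, and the mean of $|d_1|$ is at most $\Delta$. The absorbed energy is

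$$
E_f-E_0=\frac{\hbar^2}2\int_{-k_F}^{k_F}\big[d_2(k)+2k\,d_1(k)\big]\,dk.
$$

The zero-mean primitive of $d_1$ is bounded by $b\Delta$. Integrating by parts, for $k_F>b$,

$$
E_f-E_0=\tfrac12Np_{\rm loc}^2\,\big[1+O(b/\Delta)+O(b/k_F)\big].
$$

After averaging $k_F$ over a period, the relative error vanishes as $k_F\to\infty$ at fixed $\Delta$.

Next let $f$ be continuous with $|f|\le{\rm const}\cdot h$. In Step 3 of Sec. V A, the sums $\sum_{j\ge0}h(y_j)$ and $\sum_{j<0}h(x_j)$ tend to zero as $k_F\to\infty$. Subadditivity of $h$ and Eq. (18) justify dominated convergence. After averaging over $k_F$,

$$
\mathcal N[f]\to\Big\langle\int\big[f(F(s))+f(1-F(s))\big]\,ds\Big\rangle_F,
$$

where $F$ is the cumulative distribution of $w$. Each term is the contribution of one Fermi point. The identity $2\int F(1-F)\,ds=\sum_{k,k'}w(k)w(k')|k-k'|$ then gives the equality in Eq. (15).

## Appendix B: Theorem 1 without spectral assumptions

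For operators that conserve $q$, define ${\rm tr}\,A=b^{-1}\int_0^b\langle k|A|k\rangle\,dk$. If $|\langle k'|A|k\rangle|$ is invariant under the boost, then ${\rm tr}\,A^\dagger A={\rm tr}\,AA^\dagger$.

Let $\hat k_t=\hat U^t\hat k\hat U^{-t}$. The mean-square displacement after $t$ kicks is $V(t)={\rm tr}\,(\hat k_t-\hat k)^2$. We now define $\Delta^2=\limsup_\tau\tau^{-1}\sum_{t<\tau}V(t)$.

Let $C_\tau$ be the one-body matrix averaged over times $0\le t<\tau$. By the mean ergodic theorem, it converges in Hilbert-Schmidt norm in each sector. Call the limit $C$ and its eigenvalues $n_\alpha$. Fatou's lemma gives $\mathcal N[f]\le\liminf_\tau\int dq\,{\rm Tr}f(C_\tau)$.

The operator $\bar k=\tau^{-1}\sum_t\hat k_t$ is a bounded perturbation of $\hat k$, and the boost shifts it by $b$. In each sector it therefore has an eigenbasis $\chi_\alpha$, which can be chosen covariant under the boost. Set

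$$
w_\alpha(k)=\tau^{-1}\sum_t|\langle k|\hat U^{-t}|\chi_\alpha\rangle|^2 .
$$

This is a probability distribution whose mean is the eigenvalue $\bar k_\alpha$, and $\sum_\alpha w_\alpha(k)=1$. The diagonal elements of $C_\tau$ in this basis are the occupations computed from $w_\alpha$. By concavity, ${\rm Tr}f(C_\tau)$ is at most the sum of $f$ over these elements.

Section V A now applies to this family, with Eq. (20) replaced by

$$
\langle\sigma^2\rangle_F=\frac1b\int_0^bdk\sum_\alpha w_\alpha(k)(k-\bar k_\alpha)^2
=\frac1\tau\sum_t{\rm tr}\,(\hat k_t-\bar k)^2=\frac1{2\tau^2}\sum_{t,t'}V(|t-t'|).
$$

The upper limit of the right-hand side is at most $\Delta^2/2$. This proves Theorem 1 whenever the time-averaged displacement is bounded.

## Appendix C: Floquet states of the band model

*Recursion.* Suppose $\hat U\psi=e^{i\omega}\psi$, and put $\psi'=\hat U_1\psi$. Define $(u_j,v_j)=(\psi_j,\psi_j')$ for even $j$, and $(u_j,v_j)=(\psi_j',\psi_j)$ for odd $j$. The eigenvalue equation becomes

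$$
\tilde G_j(u_j,v_{j+1})=(v_j,u_{j+1}),
$$

where $\tilde G_j$ is $G_j$ or $e^{-i\omega}G_j$. At fixed $\omega$ these are independent Haar matrices.

Solving from the right end gives $v_j=R_ju_j$, with $R_j$ unitary, and $u_{j+1}=X_ju_j$. In terms of the $M\times M$ blocks of $G'=\tilde G_j\,{\rm diag}(1,R_{j+1})$,

$$
X_j=(1-G'_{22})^{-1}G'_{21},\qquad R_j=G'_{11}+G'_{12}X_j .
$$

In particular $a_j=\|u_j\|^2=\|v_j\|^2$. Almost surely the off-diagonal blocks are invertible, so no eigenvector has $a_0=0$.

Conditionally on the gates to its right, $G'$ is Haar. The $X_j$ are therefore independent and identically distributed, and their law is invariant under right multiplication by unitaries.

Multiplying the first block row of $\tilde G_0$ by a Haar matrix randomizes $R_0$ and changes no $X_j$. Hence $R_0$ is independent of all the $X_j$. The left half gives in the same way $u_0=L_0v_0$, with its own independent matrices.

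*Law of one step.* Write $G'=(H-i)(H+i)^{-1}$. The Hermitian matrix $H$ has density proportional to $|\det(H+i)|^{-4M}$ [21]. Solving $G'(u,x)=(v,x)$ gives $X=H_{21}(H_{11}+i)^{-1}$. By the Schur complement formula,

$$
\det(H+i)=\det(H_{11}+i)\,\det\!\big[Z+i(1+XX^\dagger)\big],
$$

where $Z$ is a Hermitian translate of $H_{22}$.

To integrate over $Z$, rescale it on both sides by $(1+XX^\dagger)^{1/2}$. The Jacobian is $\det(1+XX^\dagger)^M$. The Jacobian of $H_{21}\mapsto X$ depends only on $H_{11}$. Thus $X$ has density proportional to $\det(1+XX^\dagger)^{-3M}$.

Let $x$ be the first column of $X$. Rescaling the other $M-1$ columns by $(1+xx^\dagger)^{1/2}$ and integrating them out leaves the density $(1+\|x\|^2)^{-2M-1}$. So $B=\|x\|^2$ has density proportional to $B^{M-1}(1+B)^{-2M-1}$, which is that of $\Gamma_M/\Gamma_{M+1}$.

By right invariance, $\|Xu\|^2/\|u\|^2$ has this law for every $u$. The successive ratios of block weights are therefore independent copies of $B$.

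*Spectral averaging.* Let $P_0$ project on block $0$. The matrix $\hat U_\vartheta=e^{i\vartheta P_0}\hat U$ has the same law as $\hat U$, and its eigenphases obey $d\omega_\alpha/d\vartheta=a_0^\alpha$. Changing variables along the eigenphase curves,

$$
\int_0^{2\pi}\frac{d\vartheta}{2\pi}\sum_\alpha a_0^\alpha\,\Phi(a^\alpha)=\int_0^{2\pi}\frac{d\omega}{2\pi}\sum_{\rm solutions}\Phi(a).
$$

At fixed $\omega$, the sum runs over the $M$ solutions $(\vartheta,u_0)$ of $e^{i\vartheta}L_0R_0u_0=u_0$. These depend only on $L_0$ and $R_0$, so they are independent of the matrices that propagate the solution outward. Taking the expectation at fixed $\omega$ gives Eq. (21).

## Appendix D: The wide-band limit

By Eq. (21), the long-time probability of moving by $j$ blocks is $p_j=\mathbb E[e^{Y_j}/\sum_ie^{Y_i}]$. Displacements within blocks change $\Delta$ by at most $M$.

For $j\ge1$, use $\min(1,y)\le\sqrt y$ and the laws found in Sec. V B:

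$$
\sum_{i\ge j}p_i\le(\mathbb E\,B^{1/2})^j\ \mathbb E\,\tau_-^{1/2}\ \mathbb E\,\tau_-^{-1/2}\le\frac\pi2\left[\frac{\Gamma(M+\frac12)^2}{\Gamma(M)\Gamma(M+1)}\right]^j .
$$

The bracket is $1-1/(4M)+O(M^{-2})$, so the tails are uniformly exponential in $j/M$.

The steps $\ln B$ have mean $-1/M$, variance $2/M+O(M^{-2})$ and fourth cumulant $O(M^{-3})$. By the functional central limit theorem, $Y_{\lfloor Mx\rfloor}$ converges to the process (13). The law of $j/M$ therefore converges, with all its moments, to $p(x)=\mathbb E[e^{Y(x)}/\int e^Y]$.

To evaluate $p$, write the denominator as $\int_0^\infty ds\,\exp(-s\int e^Y)$. Each outer half-line contributes a factor of the form $\mathbb E\,e^{-s/\Gamma_1}=2\sqrt s\,K_1(2\sqrt s)$. The Girsanov and Feynman-Kac formulas on $[0,x]$ then give

$$
p(x)=\langle g|e^{-|x|(-\partial_y^2+e^y+1/4)}|g\rangle,\qquad g(y)=2e^yK_1(2e^{y/2}).
$$

The eigenfunctions are $K_{i\eta}(2e^{y/2})$, with eigenvalues $(1+\eta^2)/4$. The required overlap is

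$$
\int_0^\infty zK_1(z)K_{i\eta}(z)\,dz=\frac{\pi^2(1+\eta^2)}{8\cosh^2(\pi\eta/2)} .
$$

The Kontorovich-Lebedev expansion yields Gogolin's profile [14], with its length scale now fixed to $\ell_*$:

$$
p(x)=\frac{\pi^2}{16}\int_0^\infty d\eta\ \eta\sinh\pi\eta\left(\frac{1+\eta^2}{1+\cosh\pi\eta}\right)^2e^{-(1+\eta^2)|x|/4}.
$$

After an integration by parts in $\eta$, its second moment is

$$
\int x^2p(x)\,dx=16\pi\int_0^\infty\frac{1-\eta^2}{(1+\eta^2)^2}\,\frac{d\eta}{1+\cosh\pi\eta}=16\int_0^\infty\frac{t^2e^{-t}}{\sinh t}\,dt=8\zeta(3).
$$

In the middle step we used $(1-\eta^2)/(1+\eta^2)^2=\int_0^\infty te^{-t}\cos\eta t\,dt$. One unit of $x$ contains $M^2$ momentum states, so $\Delta^2/M^4\to8\zeta(3)$.

## Appendix E: Bosonic observables

On the line, $C$ commutes with translations by $2\pi$. Let $\chi$ project on an interval of length $r$, and let $A=\chi C\chi$. For $f(n)/n$ continuous, Szegő's limit theorem takes the form

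$$
\frac{2\pi}r\,{\rm Tr}f(A)\to\mathcal N[f], \tag{E1}
$$

uniformly in the position of the interval.

For polynomials, Eq. (E1) follows from $\|\chi C(1-\chi)\|_2^2=o(r)$, which holds because $\int_0^{2\pi}dx\int dy\,|C(x,y)|^2\le N$. The general case follows by approximating $f(n)/n$ uniformly, since ${\rm Tr}A=O(r)$.

The bosons have the density statistics of the fermions. Hence ${\rm Var}\,N_r={\rm Tr}\,A(1-A)$ and $\langle e^{sN_r}\rangle=\det(1-A+e^sA)$, and Eq. (14) follows.

Now take the interval $[x,y]$, and let $(\mu_j,e_j)$ be the eigenpairs of $A$. Lenard's formula [22] for the bosonic density matrix reads

$$
\rho(x,y)=C(x,y)\prod_j(1-2\mu_j)+2\sum_j(Ce_j)(x)\,\overline{(Ce_j)(y)}\prod_{i\ne j}(1-2\mu_i).
$$

We have $\sum_j|(Ce_j)(x)|^2\le C^2(x,x)\le C(x,x)$. For $0<\epsilon<1$, therefore,

$$
|\rho(x,y)|\le\frac3\epsilon\sqrt{C(x,x)\,C(y,y)}\ \prod_j\max(|1-2\mu_j|,\epsilon).
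$$

The function $g_1(r)$ is the average of $\rho(x,x+r)$ over one period in $x$. Apply Eq. (E1) to $\ln\max(|1-2n|,\epsilon)$ and let $\epsilon\to0$. This gives the first inequality in Eq. (16). The second follows from $(1-2n)^2=1-4n(1-n)$.
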